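\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PROPavg}{\textsf{PROPavg}\xspace}
\newcommand{\PROPm}{\textsf{PROPm}\xspace}
\newcommand{\PROPx}{\textsf{PROPx}\xspace}
\newcommand{\EFX}{\textsf{EFX}\xspace}

\title{A Short Proof of Proportionality \\ up to the Least Valued Good on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the proportional allocation of indivisible goods to agents with additive valuations.
Exact proportionality may be impossible, but Kobayashi and Mahara proved that its relaxation {\it up to the least valued good on average} (\PROPavg) can always be achieved in polynomial time.
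In this paper, we give a short, self-contained proof of their theorem.
Our algorithm is a single loop in which an empty-handed agent takes either all unallocated goods, or another agent's bundle minus one good.
An averaging identity shows that one of these moves satisfies her.
The proof uses no matching theory, recursion, or preprocessing, and it gives existence and polynomial running time together.
\end{abstract}

\section{Introduction}

\subsection{Proportional Allocation of Indivisible Goods}

A set $M$ of $m$ indivisible goods is to be divided among a set $N$ of $n$ agents, where agent $i$ has a non-negative additive valuation $v_i$.
An {\it allocation} $X=(X_1,\ldots,X_n)$ is a partition of $M$ into possibly empty bundles, and it is {\it proportional} if $v_i(X_i)\ge v_i(M)/n$ for all $i$.
This can be unattainable even with two agents and one good, so one asks instead that
\begin{equation}\label{eq:fair}
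v_i(X_i)+d_i(X)\ \ge\ \frac{v_i(M)}{n}
\end{equation}
for some allowance $d_i(X)\ge 0$.

If the allowance is agent $i$'s value for the best good held by the others (\textsf{PROP}1), then \eqref{eq:fair} can be met for all agents at once~\cite{CFS}.
If it is her value for the worst such good (\PROPx), this may be impossible~\cite{Moulin,AMS}.
Two notions lie in between.
Let $m_i(S)=\min_{g\in S}v_i(\{g\})$, with $m_i(\emptyset)=0$.
Baklanov et al.~\cite{BGGS1} defined \PROPm by the allowance $\max_{k\ne i}m_i(X_k)$, and later showed how to achieve it in polynomial time~\cite{BGGS2}.
Kobayashi and Mahara~\cite{KM} strengthened it to \PROPavg, whose allowance is
\begin{equation}\label{eq:d}
d_i(X)=\frac{1}{n-1}\sum_{k\ne i} m_i(X_k).
\end{equation}

\subsection{Our Contribution}

We give a simpler proof of the main theorem of~\cite{KM}.

\begin{theorem}[Kobayashi and Mahara~\cite{KM}]\label{thm:main}
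Every instance with non-negative additive valuations has a \PROPavg allocation, and one can be found in polynomial time.
\end{theorem}

The proof consists of two short lemmas and a count of iterations, and it relies on no outside result.
The algorithm uses $O(nm(n+m))$ arithmetic operations and comparisons.
Since an average is at most a maximum, we also obtain a short proof of the \PROPm theorem of~\cite{BGGS2}.

\subsection{Our Techniques}

The only earlier proof of Theorem~\ref{thm:main} that we know is the original one, which generalizes cut-and-choose.
There, $n-1$ agents prepare $n$ bundles so that they can be satisfied {\it whichever} bundle the last agent picks.
The bundles are built using an auxiliary bipartite graph, Hall's theorem, and an analysis of minimal sets of agents with few neighbors.
The construction also needs a suitable starting partition.
For existence, this comes from the theorem of Chaudhury et al.~\cite{CKMS} on envy-freeness up to any good (\EFX) with charity.
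For polynomial time, it comes from a recursion on the number of agents, combined with a preprocessing of large goods and estimates comparing \PROPavg for different numbers of agents.

We make two changes.
First, we do not prepare for every possible choice.
One agent chooses, and if she displaces another agent, that agent chooses again later.
This removes the graph and all matching arguments.
Second, we measure fairness against all $n$ agents from the start, treating those who are still waiting as owners of empty bundles.
The same step then works however many agents are waiting, so we can begin with nothing allocated.
This removes the charity theorem, the recursion, and the preprocessing.

\subsection{Related Work}

Our proof retains several ideas of Kobayashi and Mahara~\cite{KM}.
They move goods one at a time into a special bundle whose least valued good is not counted, and our pool of unallocated goods plays the same role.
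Our Lemma~\ref{lem:move} recasts the summation behind their Lemma~10 as an identity, and our Lemma~\ref{lem:keep} rests on the monotonicity used in their Claim~15 (numbered as in the arXiv version).

The step in which an unmatched agent removes her least valued good from a bundle and displaces its owner comes from the algorithm of Caragiannis, Gravin, and Huang~\cite{CGH} for partial \EFX allocations.
Feldman, Mauras, and Ponitka~\cite{FMP} recast that algorithm as a loop without a feasibility graph, and our loop has the same form as their algorithm for additive valuations.
In those two algorithms a removed good stays unallocated.
In ours, the removed goods together form the next new bundle, so that every good is allocated in the end.

Recently, Li, Sun, and Wang~\cite{LSW} studied analogues of \PROPm and \PROPavg in which the goods are edges of a graph, each to be given to one of its endpoints.
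In that model the former can always be achieved, but the latter may be impossible.

\section{Preliminaries}

Let $N=\{1,\ldots,n\}$.
We assume $n\ge 2$ and $m\ge 1$, since otherwise the unique allocation is proportional.
Additivity means that $v_i(S)=\sum_{g\in S}v_i(\{g\})$ for all $S\subseteq M$.

A {\it partial allocation} is a tuple $X=(X_1,\ldots,X_n)$ of pairwise disjoint subsets of $M$.
Its {\it pool} is $P=M\setminus\bigcup_{k\in N}X_k$, so $X$ is an allocation exactly when $P=\emptyset$.
We define $d_i(X)$ by \eqref{eq:d} for partial allocations too; the pool contributes no term to it.
The {\it score} of agent $i$ is $v_i(X_i)+d_i(X)$, and she is {\it satisfied} if her score is at least $v_i(M)/n$.
Thus a \PROPavg allocation is a partial allocation with an empty pool in which every agent is satisfied.

\section{Key Ingredient: Taking and Stealing}

Let $X$ be a partial allocation with pool $P$.
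An agent $i$ with $X_i=\emptyset$ has the following {\it moves}.
\begin{description}
\item[Take.] Agent $i$ receives $P$, and the pool becomes empty.
\item[Steal from $k$,] allowed only if $|X_k|\ge 2$.
Let $g\in X_k$ be a good with $v_i(\{g\})=m_i(X_k)$.
Agent $i$ receives $X_k\setminus\{g\}$, the good $g$ joins the pool, and agent $k$ is left with the empty bundle.
\end{description}
All other bundles stay as they are.
We first show that some move is good enough for the agent who makes it.

\begin{lemma}\label{lem:move}
In any partial allocation $X$, an agent $i$ with $X_i=\emptyset$ has a move after which she is satisfied.
\end{lemma}

\begin{proof}
Write $d=d_i(X)$, and define
\[
s_i=v_i(P)+d,
\qquad
s_k=v_i(X_k)-m_i(X_k)+d-\frac{m_i(X_k)}{n-1}\quad (k\ne i).
\]
Then $s_i$ is her score after taking and, if $|X_k|\ge 2$, $s_k$ is her score after stealing from $k$.
The sets $P$ and $X_k$ $(k\ne i)$ partition $M$, and $\sum_{k\ne i}m_i(X_k)=(n-1)d$. Hence
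\begin{equation}\label{eq:sum}
\sum_{k\in N}s_k=v_i(M)-(n-1)d+nd-d=v_i(M),
\end{equation}
and so $\max_{k\in N} s_k\ge v_i(M)/n$.
If $k\ne i$ and $|X_k|\le 1$, then $v_i(X_k)=m_i(X_k)$, which gives $s_k\le d\le s_i$.
The maximum is therefore attained by an allowed move.
\end{proof}

We next show that a move does no harm to the agents not involved in it.

\begin{lemma}\label{lem:keep}
A move of agent $i$ does not decrease the score of any agent $j\ne i$, unless it is a steal from $j$.
\end{lemma}

\begin{proof}
The bundle of $j$ is unchanged, so it suffices to consider the sum defining $d_j(X)$.
A take replaces the term $m_j(X_i)=0$ by $m_j(P)\ge 0$.
A steal from $k\ne j$ replaces the two terms $0$ and $m_j(X_k)$ by $m_j(X_k\setminus\{g\})$ and $0$.
Since $X_k\setminus\{g\}$ is a non-empty subset of $X_k$, we have $m_j(X_k\setminus\{g\})\ge m_j(X_k)$.
\end{proof}

\section{Finding a \PROPavg Allocation in Polynomial Time}

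Algorithm~\ref{alg} keeps a set $W$ of waiting agents and lets them move in any order.

\begin{algorithm}[htb]
\caption{Take or steal}\label{alg}
\begin{algorithmic}[1]
\State $X\gets(\emptyset,\ldots,\emptyset)$ and $W\gets N$.
\While{$W\ne\emptyset$}
  \State Remove any agent $i$ from $W$.
  \State Let $i$ make a move after which she is satisfied.\label{line:move}
  \State If she stole from an agent $k$, add $k$ to $W$.
\EndWhile
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We claim that the following holds between iterations:
\begin{quote}
every agent in $W$ has an empty bundle, and every agent outside $W$ is satisfied.
\end{quote}
It holds initially.
If it holds before an iteration, then $X_i=\emptyset$, so line~\ref{line:move} can be executed by Lemma~\ref{lem:move}, and $i$ becomes satisfied.
The agent she steals from, if any, enters $W$ with an empty bundle.
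All other agents keep their bundles, and those outside $W$ stay satisfied by Lemma~\ref{lem:keep}.
This proves the claim.

An iteration with a take decreases $|W|$ by one.
An iteration with a steal adds one good to the pool and leaves $|W|$ unchanged, because the victim had a non-empty bundle and so was not in $W$.
Hence at most $m$ steals occur in a row, and the loop ends with the $n$-th take, after at most $n(m+1)$ iterations.
At that point every agent is satisfied, since $W=\emptyset$, and the pool is empty, since the last move was a take.
Thus $X$ is a \PROPavg allocation.

Each move is found by computing $s_1,\ldots,s_n$, which takes $O(n+m)$ arithmetic operations and comparisons, for a total of $O(nm(n+m))$.
Each $(n-1)s_k$ is a linear combination of input values with integer coefficients between $0$ and $n-1$, so for rational inputs the numbers involved have polynomial length.
\end{proof}

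\begin{example}
Consider the instance in \cite[Example~1]{KM}, where three agents all value four goods at $10,7,7,6$.
An agent is satisfied when her score is at least $10$.
Table~\ref{table:run} shows a run of the algorithm.
In each row $s_1+s_2+s_3=30$, as in \eqref{eq:sum}.
\end{example}

\begin{table}[htb]
\caption{A run of Algorithm~\ref{alg}. Goods are denoted by their values, and the last four columns show the state after the move.}
\label{table:run}
\centering
\begin{tabular}{c|l|ccc|c}\hline
$(s_1,s_2,s_3)$ & Move & $X_1$ & $X_2$ & $X_3$ & $P$\\ \hline
$(30,\,0,\,0)$ & 1 takes & $10,7,7,6$ & $\emptyset$ & $\emptyset$ & $\emptyset$\\
$(24,\,3,\,3)$ & 2 steals from 1 & $\emptyset$ & $10,7,7$ & $\emptyset$ & $6$\\
$(9.5,\,17,\,3.5)$ & 1 steals from 2 & $10,7$ & $\emptyset$ & $\emptyset$ & $7,6$\\
$(10,\,16.5,\,3.5)$ & 2 takes & $10,7$ & $7,6$ & $\emptyset$ & $\emptyset$\\
$(13,\,10.5,\,6.5)$ & 3 steals from 1 & $\emptyset$ & $7,6$ & $10$ & $7$\\
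$(15,\,12,\,3)$ & 1 takes & $7$ & $7,6$ & $10$ & $\emptyset$\\ \hline
\end{tabular}
\end{table}

\begin{remark}
The same proof covers non-negative {\it subadditive} valuations with $v_i(\emptyset)=0$, given by value oracles, provided that $m_i$ is still defined by the values of single goods.
Additivity was used only twice, both times in Lemma~\ref{lem:move}.
If we assume only $v_i(S\cup T)\le v_i(S)+v_i(T)$, then the score after stealing from $k$ is at least $s_k$, and the sum in \eqref{eq:sum} is at least $v_i(M)$.
These two inequalities are all that the lemma needs.
\end{remark}

\section{Conclusion}

We have shown that a \PROPavg allocation is reached from the empty partial allocation by at most $n(m+1)$ takes and steals.
The proof also explains the coefficient $\frac1{n-1}$ in \eqref{eq:d}: it is the one for which the minima cancel in \eqref{eq:sum}.

Replacing this coefficient by $\frac1n$ gives the stronger notion \textsf{Avg-EFX}~\cite{BGGS1}, which Algorithm~\ref{alg} does not guarantee.
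If two agents both value three goods at $2,2,1$, then one of them ends with only the last good, and $1+\frac22<\frac52$.
As far as we know, the existence of \textsf{Avg-EFX} allocations for additive valuations remains open.

\end{document}
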